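\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\newtheorem{cor}[lem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[lem]{Definition}
\newtheorem{ex}[lem]{Example}
\newtheorem{question}[lem]{Question}
\newtheorem{rmk}[lem]{Remark}
\newtheorem{fact}[lem]{Fact}
\newtheorem{convention}[lem]{Convention}
\newtheorem{construction}[lem]{Construction}
\numberwithin{equation}{lem}

\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\RHom}{\mathbf{R}\!\operatorname{Hom}}
\newcommand{\Lotimes}{\otimes^{\mathbf L}}
\newcommand{\HH}{\operatorname{H}}
\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\Ass}{\operatorname{Ass}}
\newcommand{\Ann}{\operatorname{Ann}}
\newcommand{\depth}{\operatorname{depth}}
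\newcommand{\fd}{\operatorname{fd}}
\newcommand{\Lim}{\varprojlim\nolimits}
\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}
\newcommand{\p}{\mathfrak p}
\newcommand{\q}{\mathfrak q}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fP}{\mathfrak P}
\newcommand{\fQ}{\mathfrak Q}
\newcommand{\cA}{\mathcal A}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\bbq}{\mathbb Q}
\newcommand{\wh}{\widehat}

\begin{document}

\title{NAK for Ext beyond flat homomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $R\to S$ be a local homomorphism of noetherian local rings, and let $M$ be a finitely generated $R$-module. For flat homomorphisms with trivial closed fiber, Anderson and Sather-Wagstaff proved that a Nakayama condition on the modules $\Ext^i_R(S,M)$ forces $S\otimes_RM$ to be finitely generated over $R$. We extend their criterion to all local homomorphisms of flat dimension at most one, with arbitrary closed fiber. This bound is optimal: we construct a three-dimensional excellent regular local ring $R$, dominated by a complete discrete valuation ring $S$, such that $\Ext^2_R(S,R)\cong S$ and $\Ext^i_R(S,R)=0$ for $i\neq2$. In contrast, the criterion by finite generation of Ext over $R$ holds for every local homomorphism.
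\end{abstract}

\maketitle

\section{Introduction}

Fix a local homomorphism $\varphi\colon(R,\m,k)\to(S,\n,l)$ of commutative noetherian local rings, a non-zero finitely generated $R$-module $M$ of dimension $d$, and a finitely generated $S$-module $N$. We shorten ``finitely generated as a module'' to ``finite''. The ring $S$ acts on $\Ext^i_R(N,M)$ through $N$. As in \cite{AS}, an $R$-module $H$ \emph{satisfies NAK} when $H=0$ or $H\neq\m H$. Every finite $S$-module does so.

The starting point is the following theorem.

\begin{thm}[\cite{AS,FSW}]\label{old}
Assume that $\varphi$ is flat and that $R/\m\to S/\m S$ is bijective. The following are equivalent.
\begin{enumerate}[\rm(i)]
\item The $R$-module structure of $M$ extends to an $S$-module structure.
\item $S\otimes_RM$ is finite over $R$.
\item $\Ext^i_R(S,M)$ is finite over $R$ for $1\le i\le d$.
\item $\Ext^i_R(S,M)$ is finite over $S$ for $1\le i\le d$.
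\item $\Ext^i_R(S,M)$ satisfies NAK for $1\le i\le d$.
\end{enumerate}
\end{thm}

This grew out of results on completeness by Buchweitz and Flenner \cite{BF} and by Frankild and Sather-Wagstaff \cite{FS}. The equivalence of (i)--(iii) is due to Frankild, Sather-Wagstaff and Wiegand \cite{FSW}. Conditions (iv) and (v) were added in the main theorem of Anderson and Sather-Wagstaff \cite{AS}; for Gorenstein $R$, condition (iv) is in \cite{CS}. Later Sather-Wagstaff \cite[Theorem 3 and Proposition 13]{SW} treated the modules $\Ext^i_R(S\otimes_RL,M)$ with $L$ finite over $R$, under the same two assumptions on $\varphi$.

If either assumption is dropped, then (iii) no longer implies (i), even when $S$ is finite over $R$; see \cite[Examples 2.8--2.11]{FSW}. Condition (ii) is the form of ascent that can survive, which leads to the next question.

\begin{question}
For which local homomorphisms do conditions like (iii)--(v) detect the finiteness of $S\otimes_RM$ over $R$?
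\end{question}

Our main theorem removes the assumption on the closed fiber, weakens flatness, and allows a module $N$ in place of $S$.

\begin{thm}\label{main}
Let $f\in\{0,1\}$, and assume that $\fd_RN\le f$. The following are equivalent.
\begin{enumerate}[\rm(i)]
\item $N\otimes_RM$ is finite over $R$.
\item $\Ext^i_R(N,M)$ is finite over $S$ for $0\le i\le f$, and it satisfies NAK for $f<i\le f+d$.
\end{enumerate}
When they hold, $\Ext^i_R(N,M)=0$ for all $i>f$. If $N/\m N$ is finite over $k$, then the requirement for $i=0$ is automatic.
\end{thm}

The theorem of \cite{AS} is the case where $f=0$, $N=S$ and $S/\m S=k$; see Corollary~\ref{ascent}. Finiteness in the degrees $i\le f$ cannot be relaxed to NAK, by Example~\ref{exnak}. We deduce Theorem~\ref{main} from the next result, whose first assertion has no hypothesis on $\varphi$ or $N$.

\begin{thm}\label{general}
Consider the following conditions.
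\begin{enumerate}[\rm(i)]
\item $N\otimes_RM$ is finite over $R$.
\item $\Ext^i_R(N,M)$ is finite over $R$ for all $i$.
\item $\Ext^i_R(N,M)$ is finite over $R$ for $0\le i\le d$.
\item $\Ext^i_R(N,M)$ is finite over $S$ for $0\le i\le d$.
\end{enumerate}
The first three are always equivalent. All four are equivalent in each of these cases:
\begin{enumerate}[\rm(a)]
\item $N\cong N_0\otimes_RL$, with $L$ finite over $R$, with $N_0$ finite over $S$, and with $\fd_RN_0\le1$;
\item $\varphi$ is integral or essentially of finite type;
\item $R$ is countable;
\item $d\le1$, or $R$ is regular of dimension two.
\end{enumerate}
\end{thm}

In the setting of \cite{SW}, the equivalence of (i) and (ii) is proved there, while (iii) and (iv) are new. The list of cases suggests that (iv) might always imply (i), and hence that Theorem~\ref{main} might hold for all $f$. Both statements are false.

\begin{thm}\label{counter}
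There are an excellent regular local ring $(R,\m,k)$ of dimension three and an injective local homomorphism $R\to S=k[[x]]$ with the following properties.
\begin{enumerate}[\rm(a)]
\item The map $R/\m\to S/\m S$ is bijective, and $\fd_RS=2$.
\item $\Ext^i_R(S,M)$ is finite over $S$ for all $i$ and all finite $R$-modules $M$.
\item $\Ext^2_R(S,R)\cong S$, and $\Ext^i_R(S,R)=0$ for $i\ne2$.
\item $S$ is not finite over $R$.
\end{enumerate}
Consequently, Theorem~\ref{main} fails for every $f\ge2$.
\end{thm}

By Theorem~\ref{general}(d), no regular ring of smaller dimension gives such an example. The construction uses no axioms beyond ZFC. It borrows the idea of adjoining generic solutions along a long chain from Eklof and Shelah \cite{ES}, who used it to produce non-free Whitehead modules over principal ideal domains.

Section~\ref{sec2} collects homological preliminaries, and Section~\ref{sec3} proves the two positive theorems. Section~\ref{sec4} contains the facts about power series needed for the example, which is built in Section~\ref{sec5}.

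\section{Background Material}\label{sec2}

\begin{convention}
We work in derived categories, with $\HH_i=\HH^{-i}$ and with shift $X[1]$. Hats denote $\m$-adic completion, and $Q(A)$ is the fraction field of a domain $A$. For a local ring $(A,\m)$, let $\check C$ be the \v Cech complex on generators of $\m$, and set $\Lambda=\RHom_A(\check C,-)$.
\end{convention}

\begin{fact}\label{facts}
Let $(A,\m)$ be a local ring, $L$ a finite $A$-module, and $H$ a finite module over some noetherian $A$-algebra.
\begin{enumerate}[(a)]
\item A flat $A$-module $F$ has projective dimension at most $\dim A$ \cite{J,RG}. If $C$ is $\m$-adically complete, then $\Ext^i_A(F,C)=0$ for $i\ge1$ \cite[Theorem 2.3]{BF}.
\item The natural morphism $H\to\Lambda H$ is identified with $H\to\wh H$ \cite{AJL,GM}.
\item If $Z$ is an $\m$-torsion module, then $\RHom_A(Z,\wh L/L)\simeq0$. Indeed, $Z\simeq\check C\otimes_AZ$, and $\Lambda(\wh L/L)\simeq0$ by (b).
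\item There are natural isomorphisms $\Ext^i_A(H,\wh L)\cong\Ext^i_{\wh A}(\wh H,\wh L)$. Indeed, by flat base change the map $\wh A\otimes_AH\to\wh H$ induces isomorphisms on local cohomology. So its cone is killed by $\RHom_{\wh A}(-,\wh L)$, by (b).
\end{enumerate}
\end{fact}

The first lemma is standard; compare \cite{DM} and \cite[Corollary 1.7]{FSW}.

\begin{lem}\label{support}
Let $N'$ be a finite $S$-module with $\Supp_SN'\subseteq\Supp_SN$, and let $D$ be one of the rings $R$, $S$.
\begin{enumerate}[\rm(a)]
\item If $N$ is finite over $R$, then so is $N'$.
\item If $\Ext^i_R(N,M)$ is finite over $D$ for all $i\le n$, then so is $\Ext^i_R(N',M)$.
\item If $N/\m N$ is finite over $k$, then $\Hom_R(N,M)$ is finite over $R$.
\end{enumerate}
\end{lem}

\begin{proof}
If $N'\neq0$, then $\Ass_S\Hom_S(N,N')=\Supp_SN\cap\Ass_SN'$ is not empty. By noetherian induction, $N'$ has a finite filtration whose factors are quotients of $N$. This gives (a). It reduces (b) to the case $N'=N/N''$, which follows by induction on $n$ from the exact sequence
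\[\Ext^{n-1}_R(N'',M)\to\Ext^n_R(N',M)\to\Ext^n_R(N,M).\]
For (c), choose a finite $R$-submodule $N_1$ with $N=N_1+\m N$. By Nakayama's lemma $\Hom_R(N/N_1,M)=0$, so $\Hom_R(N,M)$ embeds in $\Hom_R(N_1,M)$.
\end{proof}

The next proof is the Koszul complex argument of \cite{AS}, arranged so that it does not involve the closed fiber.

\begin{lem}\label{nak}
If $\fd_RN\le f<\infty$ and $\Ext^i_R(N,M)$ satisfies NAK for $f<i\le f+d$, then $\Ext^i_R(N,M)=0$ for all $i>f$.
\end{lem}

\begin{proof}
An $f$th syzygy $F$ of $N$ over $R$ is flat, and $E^i:=\Ext^i_R(F,M)\cong\Ext^{f+i}_R(N,M)$ for $i\ge1$. With $\fa=\Ann_RM$ we have $E^i\cong\Ext^i_{R/\fa}(F/\fa F,M)$, which vanishes for $i>d$ by Fact~\ref{facts}(a). Suppose that the largest $z$ with $E^z\neq0$ is positive. Let $\cK$ be the Koszul complex on generators of $\m$. Then
\[E^z/\m E^z\cong\HH^z(\cK\otimes_R\RHom_R(F,M))\cong\HH^z(\RHom_R(F,\cK\otimes_RM)).\]
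The cohomology of $\cK\otimes_RM$ consists of finite $k$-vector spaces in degrees at most $0$, and $\Ext^i_R(F,k)=0$ for $i>0$. Thus $E^z=\m E^z$, contrary to NAK.
\end{proof}

\begin{lem}\label{compare}
Let $A$ be a local ring, $X$ an $A$-complex with $\HH_i(X)=0$ for $i<0$, and $n\le e$ integers. Set $Z=\tau^{>e}\RHom_A(X,A)$. Assume that $\Ext^j_A(X,A)$ is finite over a noetherian $A$-algebra for $j\le e$, and that $\HH^j(\Lambda Z)=0$ for $j\le n$. Then for $j\le n$ the natural map $\Ext^j_A(X,A)\to\Ext^j_A(X,\wh A)$ identifies its target with the completion of its source.
\end{lem}

\begin{proof}
Set $Y=\RHom_A(X,A)$, and apply $\Lambda$ to the triangle $\tau^{\le e}Y\to Y\to Z\to$. By Fact~\ref{facts}(b) and induction on the number of non-zero cohomology modules, $\HH^j(\Lambda\tau^{\le e}Y)$ is the completion of $\HH^j(Y)$ for $j\le e$. By adjunction $\Lambda Y\simeq\RHom_A(X,\wh A)$. Now use the long exact sequence.
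\end{proof}

\section{Proofs of Theorems \ref{main} and \ref{general}}\label{sec3}

We first reduce to an extension of domains.

\begin{lem}\label{reduce}
Let $D$ be $R$ or $S$. Assume that $\Ext^i_R(N,M)$ is finite over $D$ for $i\le d$, and that $N\otimes_RM$ is not finite over $R$. Then there is a prime $\p\in\Supp_RM$ with the following properties. Here $A=R/\p$ and $e=\dim A$, and $\cN$ is the class of finite $S/\p S$-modules with support in $\Supp_SN$.
\begin{enumerate}[\rm(a)]
\item $N/\p N$ is not finite over $A$, but every module in $\cN$ that is killed by a non-zero element of $A$ is finite over $A$.
\item $\Ext^j_A(N',A)$ is finite over $D$ for all $N'\in\cN$ and $j\le e$.
\item $e\ge1$.
\end{enumerate}
\end{lem}

\begin{proof}
A prime filtration of $M$ yields a prime $\p\in\Supp_RM$ such that $N/\p N$ is not finite over $R$. Choose $\p$ maximal with this property.

(a) For $0\neq a\in A$, a prime filtration of $A/aA$ shows that $N\otimes_RA/aA$ is finite over $R$. Apply Lemma~\ref{support}(a) to this module.

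(b) Let $L$ be a finite $A$-module killed by some $a\neq0$. By (a), the complex $N'\Lotimes_AA/aA$ has finite homology over $A$. Each $\Ext^u_A(N',L)$ is a quotient of $\Ext^u_A(N'\Lotimes_AA/aA,L)$, so it is finite over $A$. A finite $A$-module $L$ of rank $r>0$ contains $A^r$ with torsion quotient. For such an $L$, it follows that $\Ext^u_A(N',L)$ is finite over $D$ if and only if $\Ext^u_A(N',A)$ is.

Suppose that $\Ext^j_A(N',A)$ is not finite over $D$, with $j$ least. Set $g=\depth_{R_\p}M_\p$. The $A$-module $\Ext^v_R(A,M)$ is torsion for $v<g$ and has positive rank for $v=g$. Consider the spectral sequence of $S$-modules
\[E_2^{u,v}=\Ext^u_A(N',\Ext^v_R(A,M))\Longrightarrow\Ext^{u+v}_R(N',M).\]
The terms with $u<j$ or $v<g$ are finite over $D$, and $E_2^{j,g}$ is not. The differentials into position $(j,g)$ start where $u<j$, and those out of it end where $v<g$. Hence $\Ext^{j+g}_R(N',M)$ is not finite over $D$. Lemma~\ref{support}(b) gives $j+g>d\ge g+e$, so $j>e$.

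(c) Suppose that $A=k$. By (b), the $S$-modules $\Hom_k(l,k)$ and $\Hom_k(N/\m N,k)$ are finite. The dual of an infinite-dimensional vector space has strictly larger dimension, so $[l:k]<\infty$. The ascending chain of submodules $\Hom_k(N/(\m S+\n^i)N,k)$ stabilizes, so $N/\m N$ has finite length over $S$. Thus $N/\m N$ is finite over $k$, contrary to (a).
\end{proof}

\begin{lem}\label{domain}
Let $(A,\m)\subseteq B$ be a local inclusion of local domains such that $B/\m B$ is finite over $A$ and $B$ is not. Set $e=\dim A$ and $K=Q(A)$. Assume that $\Ext^j_A(B,A)$ is finite over $B$ for $j\le e$. Then:
\begin{enumerate}[\rm(a)]
\item $\Hom_A(B,\wh A)=0$ and $1\le\dim B<e$;
\item $\Ext^j_A(B,A)$ is not finite over $A$ for some $j\le e$;
\item $\Ext^1_A(K,A)=0$.
\end{enumerate}
\end{lem}

\begin{proof}
The hypotheses force $\m\neq0$, so $\dim B\ge1$. The ring $\wh B$ is finite over $\wh A$ by \cite[Theorem 8.4]{Mat}, so $\dim B\le e$.

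The $B$-module $H=\Hom_A(B,A)$ is torsion-free over $A$, and it is finite over $A$ by Lemma~\ref{support}(c). If $H\neq0$, then $B/\Ann_BH\subseteq\Hom_A(H,H)$ is a finite extension of $A$, so it has dimension $e$. This forces $\Ann_BH=0$, and then $B$ is finite over $A$. Therefore $H=0$.

The truncation $Z=\tau^{>e}\RHom_A(B,A)$ is a $B$-complex, and $\check C\otimes_AB$ has no cohomology above degree $\dim B$. So $\Lambda Z\simeq\RHom_B(\check C\otimes_AB,Z)$ has no cohomology in degrees at most $e-\dim B$. Lemma~\ref{compare} and Fact~\ref{facts}(d) give $B$-linear isomorphisms
\[\wh{\Ext^j_A(B,A)}\cong\Ext^j_A(B,\wh A)\cong\Ext^j_{\wh A}(\wh B,\wh A)\qquad(j\le e-\dim B).\]
For $j=0$ these modules vanish.

Choose $\fQ\in\Supp_{\wh A}\wh B$ with $\dim\wh A/\fQ=\dim B$, and set $c=\depth\wh A_\fQ\le e-\dim B$. The module $\wh B_\fQ$ is non-zero of finite length, so $\fQ$ lies in the support of $E=\Ext^c_{\wh A}(\wh B,\wh A)$. Hence $c\geq1$, which completes (a). Moreover, $E$ is a finite $\wh B$-module of dimension $\dim B$, so no non-zero element of $B$ kills it. Thus $\Ext^c_A(B,A)$ is a faithful $B$-module, and so it cannot be finite over $A$. This proves (b).

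Since $H=0$, adjunction gives
\[\Hom_A(K,\Ext^1_A(B,A))\cong\Ext^1_A(K\otimes_AB,A).\]
The left side vanishes, because $K=\m K$ and finite $B$-modules are $\m$-adically separated. The right side has $\Ext^1_A(K,A)$ as a summand. This proves (c).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{general}]
Assume (i), and set $\fa=\Ann_RM$. The finite $S$-modules $\Tor^R_v(N,R/\fa)$ are supported in $\Supp_S(N\otimes_RM)$, so they are finite over $R$ by Lemma~\ref{support}(a). Now (ii) follows from $\RHom_R(N,M)\simeq\RHom_{R/\fa}(N\Lotimes_RR/\fa,M)$. The implications (ii)$\Rightarrow$(iii)$\Rightarrow$(iv) are clear.

Suppose that (iv) holds and (i) fails. Take $\p$, $A$, $e$ and $\cN$ from Lemma~\ref{reduce}, with $D=R$ if (iii) holds and with $D=S$ otherwise. Set $K=Q(A)$. Call a domain $S/\q\in\cN$ \emph{bad} if it is not finite over $A$. By Lemma~\ref{reduce}, every bad domain contains $A$ and satisfies the hypotheses of Lemma~\ref{domain}. A prime filtration of $N/\p N$ over $S$ provides a bad domain $B$.

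If (iii) holds, then Lemma~\ref{domain}(b) contradicts Lemma~\ref{reduce}(b). So (iii) implies (i). It remains to reach a contradiction in each of the cases (a)--(d).

\emph{Case} (a). We have $\p\in\Supp_RL$, since otherwise a non-zero element of $A$ kills $N/\p N$. So the complex $X=N_0\Lotimes_RA$ has its homology in $\cN$, and only in degrees $0$ and $1$. On $A$-modules we have $\Ext^j_A(X,-)=\Ext^j_R(N_0,-)$. There are exact sequences of $S$-modules
\[\Ext^j_A(\HH_0(X),A)\to\Ext^j_A(X,A)\to\Ext^{j-1}_A(\HH_1(X),A).\]
In particular $\Ext^j_A(X,A)$ is finite over $S/\p S$ for $j\le e$.

Claim: the map $\Ext^1_A(X,A)\to\Ext^1_A(X,k)$ is surjective.

Set $Z=\tau^{>e}\RHom_A(X,A)$. Then $\HH^j(\Lambda Z)=0$ for $j\le0$, and
\[\HH^1(\Lambda Z)\cong\Hom_A(\HH^e_\m(A),\Ext^{e+1}_A(X,A)).\]
The module $\Ext^{e+1}_A(X,A)$ has a finite filtration in which each factor $E$ is an $S$-subquotient of some $\Ext^j_A(B',A)$, with $B'=S/\q\in\cN$ a domain. If $B'$ is bad, then $\HH^e_\m(A)\otimes_AB'=\HH^e_\m(B')=0$ by Lemma~\ref{domain}(a). If it is not, then $E$ is finite over $A$, while $\HH^e_\m(A)\otimes_Ak=0$. In both cases $\Hom_A(\HH^e_\m(A),E)=0$. So $\HH^1(\Lambda Z)=0$, and Lemma~\ref{compare} shows that $\Ext^1_A(X,A)\to\Ext^1_A(X,\wh A)$ is surjective modulo $\m$. Also $\Ext^2_R(N_0,\m\wh A)=0$ by Fact~\ref{facts}(a), because $\fd_RN_0\le1$. Thus $\Ext^1_A(X,\wh A)$ maps onto $\Ext^1_A(X,k)$, and the claim follows.

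The homology of $X\Lotimes_Ak$ lies in degrees $0$ and $1$, and it is finite over $k$ by Lemma~\ref{reduce}(a),(c). Since $\Ext^1_A(X,k)$ is the dual of $\HH_1(X\Lotimes_Ak)$, the claim gives a morphism $X\to A^r[1]$ that is bijective on $\HH_1(-\Lotimes_Ak)$. Complete it to a triangle
\[A^r\to G\to X\to A^r[1].\]
Then $G$ has homology in degrees $0$ and $1$ only, and $G\Lotimes_Ak\simeq k^n$ for some $n$. Lifting a basis to $\HH_0(G)$ gives a triangle
\[A^n\to G\to U\to A^n[1]\qquad\text{with}\quad U\Lotimes_Ak\simeq0.\]
Let $0\neq a\in A$. By Lemma~\ref{reduce}(a), the complex $U\Lotimes_AA/aA$ has finite total homology over $A$, so it is exact by Nakayama's lemma. Hence $U\simeq K\otimes_AU$, and so $U\simeq U_0\oplus U_1[1]$ for $K$-vector spaces $U_0,U_1$.

We have $\Hom_A(K,A)=0$, and $\Ext^1_A(K,A)=0$ by Lemma~\ref{domain}(c). So the morphism $U\to A^n[1]$ is zero, and $U_i$ is a summand of $\HH_i(G)$. But $\HH_1(G)$ embeds in $\HH_1(X)$, and $\HH_0(G)$ is an extension of $\HH_0(X)$ by a finite $A$-module. Since the modules $\HH_i(X)$ are $\m$-adically separated, $U_0=U_1=0$. Thus $G\simeq A^n$, and $\HH_0(X)=N_0/\p N_0$ is finite over $A$. Then so is $N/\p N$, a contradiction.

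\emph{Case} (b). If $\varphi$ is integral, then $\dim B=e$. If $\varphi$ is essentially of finite type, then by Zariski's main theorem $B$ is the localization of a finite $A$-subalgebra $A'\subseteq B$ at a maximal ideal. The torsion-free module $A'$ embeds in some $A^n$, and $\wh B$ is a summand of $\wh{A'}$, so $B$ embeds in $\wh A^n$. Both conclusions contradict Lemma~\ref{domain}(a).

\emph{Case} (c). Let $a_1,a_2,\dots$ list the non-zero non-units of $A$, and set $s_n=a_1\cdots a_n$. Then $K=\bigcup_ns_n^{-1}A$, so $\Ext^1_A(K,A)\cong\Lim^1s_nA$ is the cokernel of $A\to\Lim A/s_nA$. This limit is uncountable, since the transition maps are surjective and not injective. This contradicts Lemma~\ref{domain}(c).

\emph{Case} (d). Lemma~\ref{domain}(a) gives $2\le e\le d$. If $R$ is regular of dimension two, then $A=R$, and the torsion-free $R$-module $B$ has flat dimension at most one. Case (a), applied to the pair of modules $B$ and $R$, shows that $B$ is finite over $R$, a contradiction.
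\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Theorem~\ref{general} shows that (i) implies (ii). If (ii) holds, then $\Ext^i_R(N,M)=0$ for $i>f$ by Lemma~\ref{nak}. So every $\Ext^i_R(N,M)$ is finite over $S$, and Theorem~\ref{general}(a) gives (i). The last assertion is Lemma~\ref{support}(c).
\end{proof}

\begin{cor}\label{ascent}
Assume that $\varphi$ is flat, that $\Hom_R(S,M)$ is finite over $S$, and that $\Ext^i_R(S,M)$ satisfies NAK for $1\le i\le d$. Then $r=\dim_kS/\m S$ is finite, and $M^r\cong S\otimes_RM$ over $R$. In particular, $M^r$ has a compatible $S$-module structure.
\end{cor}

\begin{proof}
Set $\fa=\Ann_RM$. By Theorem~\ref{main} and Lemma~\ref{support}(a), the flat $R/\fa$-module $S/\fa S$ is finite. So it is free of rank $r$.
\end{proof}

\begin{ex}\label{exnak}
The map $k\to k[[x]]$ shows that NAK is not enough in degree $0$ in Theorem~\ref{main}. For degree $1$, embed $R=\bbq[x,y]_{(x,y)}$ in $S=\bbq[[x]]$ by $y\mapsto\exp(x)-1$. Then $\fd_RS=1$ and $S/\m S=\bbq$, and $S$ is not finite over $R$. The field $S_x$ is a vector space over the countable field $Q(R)$, so it is flat of projective dimension at most one over $R$. For $i\ge1$, Fact~\ref{facts}(a),(c) gives
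\[\Ext^i_R(S,\wh R/R)\cong\Ext^i_R(S_x,\wh R/R)\cong\Ext^{i+1}_R(S_x,R)=0.\]
By Fact~\ref{facts}(d), it follows that $\Ext^i_R(S,R)=0$ for $i\neq1$, and that $\Ext^1_R(S,R)$ maps onto $\Ext^1_{\wh R}(S,\wh R)\cong S$. So NAK holds in every degree.
\end{ex}

\section{Generic Plane Sections}\label{sec4}

From here on, the notation fixed in the introduction is no longer in force, and all fields have characteristic zero. Derivations of a field act on power series through the coefficients. We use Seidenberg's theorem \cite{Se}: if an ideal of a noetherian $\bbq$-algebra is stable under a derivation, then so are its minimal primes.

\begin{lem}\label{const}
Let $\Delta$ be a set of derivations of a field $k$, with field of constants $k_1$. If $0\neq h\in k[[x,y,z]]$ divides $\delta h$ for all $\delta\in\Delta$, then $h$ is an associate of an element of $k_1[[x,y,z]]$.
\end{lem}

\begin{proof}
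After a linear change of variables over $\bbq$ and multiplication by a unit, $h$ is a Weierstrass polynomial in $z$. Then $\delta h$ is a polynomial in $z$ of smaller degree. It is zero by uniqueness in Weierstrass division.
\end{proof}

For the rest of this section, let $k=k_1(a,b)$ with $a,b$ indeterminates. Set
\[T_1=k_1[[x,y,z]],\qquad T=k[[x,y,z]],\qquad\bar T=T/(x-ay-bz)=k[[y,z]],\]
and write $g\mapsto\bar g$ for the quotient map. Consider the derivation
\[\theta=z\,\partial_a-y\,\partial_b\]
of $\bar T$, which raises degrees by one. On $k_1(a)[[x,y,z]]$ the quotient map is injective and satisfies $\theta\bar g=z\,\overline{\partial_ag}$. In particular, $\theta$ kills the image of $T_1$.

Part (c) of the next lemma is a converse to this. Its proof adapts the classical argument for Levi's extension theorem for meromorphic functions; see \cite{Fa} for related results on formal functions.

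\begin{lem}\label{generic}
\begin{enumerate}[\rm(a)]
\item If some elements of $T_1$ have no common prime factor in $T_1$, or equivalently in $T$, then their images have none in $\bar T$.
\item If $0\neq G\in k[y,z]$ divides $\theta G$ in $k[y,z]$, then $G=c\bar G_1$ with $c\in k$ and $G_1\in k_1[x,y,z]$. If $\theta G=0$, then one can take $c=1$.
\item If $w\in Q(\bar T)$ and $\theta w=0$, then $w=\bar g/\bar h$ for some $g,h\in T_1$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) The hypothesis says that the ideal generated by the elements lies in no prime of height at most one. By faithful flatness this is the same condition in $T_1$ and in $T$. A common prime factor in $\bar T$ would give a height two prime of $T$ that is minimal over this ideal and contains $x-ay-bz$. That prime is stable under $\partial_a$ and $\partial_b$, so it contains $y$, $z$ and $x$, which is impossible.

(b) Scale $G$ so that it is a primitive polynomial over $k_1[a,b]$. By Gauss's lemma, $G$ divides $\theta G$ in $k_1[a,b,y,z]$. On the ring
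\[k_1[a,b,y,z^{\pm1}]=k_1[\bar x,y,z^{\pm1}][a],\]
the derivation $\theta$ is $z$ times differentiation with respect to $a$. By degrees $\theta G=0$, so $z^jG=\bar G_1$ for some $G_1\in k_1[x,y,z]$ and $j\ge0$. If $j>0$, then $G_1(ay,y,0)=0$, so $z$ divides $G_1$. We may therefore take $j=0$. Finally, $\theta(c\bar G_1)=0$ forces $\partial_ac=\partial_bc=0$, that is, $c\in k_1$.

(c) Write $w=g_0/h_0$ with $g_0,h_0$ coprime in $\bar T$. Then $h_0$ divides $\theta h_0$, so the initial form $H$ of $h_0$ divides $\theta H$. By (b) we may scale so that $H=\bar H_1$ for a form $H_1\in k_1[x,y,z]$, say of degree $m$. For $c\in\bbq$, replacing $(z,a)$ by $(z-cy,a+cb)$ changes neither $ay+bz$ nor $\theta$. So we may assume that $z\nmid H_1$, that is, $H_1(a,1,0)\neq0$.

Set $u=x-ay$ and $C=k_1(a)[[u,z]]$. The rule $u\mapsto bz$ extends the quotient map on $k_1(a)[[x,y,z]]=C[[y]]$ to an injection
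\[W=k_1(a)[[u/y,z/y]]((y))\longrightarrow\bar W=k[[z/y]]((y)).\]
The form $H_1$ is a unit of $W$, and $h_0$ is a unit of $\bar W$. Expanding $1/h_0$ as a geometric series gives $w=\sum_jw_j$ in $\bar W$, where $w_j\in k[y,z][1/H]$ is homogeneous of degree $j$. Each $\theta w_j$ is zero. By (b), each $w_j$ comes from an element of degree $j$ in $k_1[x,y,z][1/H_1]$. So $w=\bar v$ for some $v\in W$. Collecting monomials, write $v=\sum_{i\in\mathbb Z}c_iy^i$ with $c_i\in C$.

By Weierstrass preparation, $h_0$ has an associate $\sum_{n=0}^me_ny^n$ with $e_n\in k[[z]]$. Its product with $w$ has no negative powers of $y$, so
\[\sum_{n=0}^me_n\bar c_{i-n}=0\qquad\text{for all }i<0.\]
This homogeneous linear system has coefficients in the image of the domain $C$, and it has a non-zero solution in a larger domain. Hence it has a non-zero solution $(e'_n)$ in $C$. Then $v\sum_ne_n'y^n\in C[[y]]$.

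It follows that $w=\bar g/\bar h$ with $g,h$ coprime in $k_1(a)[[x,y,z]]$. From $\theta w=0$ we get $\partial_a(g/h)=0$, so $h$ divides $\partial_ah$. By Lemma~\ref{const} we may take $h\in T_1$, and then $g\in T_1$.
\end{proof}

\section{Proof of Theorem \ref{counter}}\label{sec5}

The ring $R$ will consist of the power series that are rational, in a suitable sense, along each of $\aleph_1$ planes. We arrange for $R$ to be complete with respect to these planes, while no non-zero element of $R$ vanishes on a given formal curve.

Set $k_0=\bbq(a_\alpha,b_\alpha:\alpha<\omega_1)$, where the $a_\alpha,b_\alpha$ are indeterminates, and set
\[\pi_\alpha=x-a_\alpha y-b_\alpha z.\]
Any three of these forms are linearly independent. Let $\Sigma$ be the set of non-empty products of the $\pi_\alpha$, with repetitions allowed, directed by divisibility.

\begin{defn}
Let $k\supseteq k_0$ be a field, and set $T=k[[x,y,z]]$. A \emph{structure} on $T$ is a family $\cA$ of subrings $A_s\subseteq T/sT$, for $s\in\Sigma$, such that:
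\begin{enumerate}[(1)]
\item $A_s$ is the localization at $(x,y,z)$ of the subring generated by $x,y,z$ and some coefficient field $k_s\supseteq k_0$ of $T/sT$;
\item $A_{s'}$ maps onto $A_s$ whenever $s\mid s'$.
\end{enumerate}
A \emph{datum} for $\cA$ is a family of polynomials $\ell_s=u_st+c_s\in(T/sT)[t]$, with $u_s$ a unit, such that the image of $\ell_{s'}$ lies in $A_s^\times\ell_s+A_s$ whenever $s\mid s'$. A \emph{solution} of the datum is an element $v\in T$ with $\ell_s(v)\in A_s^\times$ for all $s$.
\end{defn}

The surjection $k_s[[X,Y,Z]]/(s)\to T/sT$ is bijective, since the two rings have the same Hilbert function. So $A_s$ is an excellent local ring with completion $T/sT$. In particular, $A_s\to T/sT$ is faithfully flat.

\begin{construction}\label{constr}
Given a datum for $\cA$, set $T'=k(t)[[x,y,z]]$. Then $k_s(\ell_s)$ is a coefficient field of $T'/sT'$. The corresponding local ring $A'_s$ is a localization of $A_s[\ell_s]$. Since $A_{s'}[\ell_{s'}]$ maps onto $A_s[\ell_s]$, these rings form a structure on $T'$, in which $t$ solves the given datum.

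The ring $T'$ is the completion of $T[t]$ localized at $(x,y,z)$. So it is flat over $T[t]$. A polynomial with a unit coefficient is a non-zerodivisor, so
\begin{equation}\label{contract}
IT'\cap T[t]=IT[t]\qquad\text{for every ideal }I\subseteq T.
\end{equation}

Start with $k=k_0$ and $k_s=k_0$, and iterate this step transfinitely. At limit ordinals take the unions of the fields $k$, of the fields $k_s$, and of the rings $A_s$; this again gives a structure. Data and solutions persist along the chain. Let one \emph{round} consist of solving, one after another, all the data present at its start. Perform $\omega_2$ rounds. We obtain structures $\cA^\beta$ on rings
\[T^\beta=k_0(t_\xi:\xi<\beta)[[x,y,z]]\qquad(\beta\le\lambda).\]

Every datum for $\cA^\lambda$ has a solution. Indeed, a datum and its compatibility relations involve only $\aleph_1$ coefficients and $\aleph_1$ elements of the rings $A_s^\lambda$, so it is already present at the start of some round.
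\end{construction}

Choose $h_1,h_2\in x\bbq[[x]]$ algebraically independent over $\bbq(x)$, and set
\[\fP^\beta=(y-h_1,z-h_2)T^\beta.\]
Since $k_0$ and $\bbq[[x]]$ are linearly disjoint over $\bbq$, we have $\fP^0\cap k_0[x,y,z]=0$.

Call an element of $T^\beta$ \emph{algebraic at $\alpha$} for $\cA^\beta$ if its image in $T^\beta/\pi_\alpha T^\beta$ divides a non-zero element of $A^\beta_{\pi_\alpha}$. Call it \emph{algebraic} if this holds for uncountably many $\alpha$. Both properties pass to divisors.

\begin{lem}\label{descent}
Let $\beta\le\gamma\le\lambda$.
\begin{enumerate}[\rm(a)]
\item If $g\in T^\beta$ is algebraic at $\alpha$ for $\cA^\gamma$, then it is so for $\cA^\beta$.
\item Let $p$ be a prime element of $T^\gamma$. Suppose that, for infinitely many $\alpha$, the image of $p$ in $T^\gamma/\pi_\alpha T^\gamma$ divides a non-zero element of $T^\beta/\pi_\alpha T^\beta$. Then $p$ is an associate of an element of $T^\beta$.
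\end{enumerate}
\end{lem}

\begin{proof}
Write $\pi=\pi_\alpha$, and use bars for images modulo $\pi$.

(a) Use induction on $\gamma$. Limit steps follow from faithful flatness. In a successor step, $\bar g$ divides a non-zero polynomial in $A_\pi[\ell_\pi]$. By \eqref{contract} it divides the leading coefficient in $t$, which is a unit multiple of a non-zero element of $A_\pi$.

(b) Let $\delta=\partial/\partial t_\xi$ with $\beta\le\xi<\gamma$. For each of the given $\alpha$, a prime factor of $\bar p$ divides a non-zero element killed by $\delta$. By Seidenberg's theorem it generates a $\delta$-stable ideal. So $(p,\delta p,\pi_\alpha)$ lies in a height two prime of $T^\gamma$. If $p\nmid\delta p$, then only finitely many height two primes contain $(p,\delta p)$, and each contains at most two of the $\pi_\alpha$. Therefore $p\mid\delta p$, and Lemma~\ref{const} applies.
\end{proof}

\begin{prop}\label{noalg}
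For every $\gamma\le\lambda$, no element of $\fP^\gamma$ is algebraic for $\cA^\gamma$.
\end{prop}

\begin{proof}
Suppose that $\gamma$ is the least counterexample. Passing to a factor, choose an algebraic prime element $p\in\fP^\gamma$. By Lemma~\ref{descent}(a) and minimality, $p$ has no associate in $T^\beta$ for $\beta<\gamma$. Thus, for each $\beta<\gamma$, the condition in Lemma~\ref{descent}(b) holds for only finitely many $\alpha$. The first conclusion rules out a limit ordinal $\gamma$ of uncountable cofinality. The second rules out a limit ordinal of countable cofinality, since $p$ would be algebraic at only countably many $\alpha$.

The coefficients of $p$ involve only countably many indeterminates. So there are uncountably many $\alpha$ such that $p$ is algebraic at $\alpha$ and does not involve $a_\alpha$ or $b_\alpha$. For such an $\alpha$ we use the notation of Section~\ref{sec4}, with $(a,b)=(a_\alpha,b_\alpha)$ and with $k_1$ generated by the other indeterminates. Note that $\theta\bar p=0$.

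Suppose that $\gamma=0$. A prime factor of $\bar p$ generates a $\theta$-stable ideal. Its contraction to $k_0[y,z]$ is non-zero, and has height one by flatness. By Lemma~\ref{generic}(b), the contraction is generated by $\bar G_1$ for some non-zero $G_1\in k_1[x,y,z]$. By Lemma~\ref{generic}(a), $p$ divides $G_1$. This contradicts $\fP^0\cap k_0[x,y,z]=0$.

Finally, suppose that $\gamma=\beta+1$. Write $T=T^\beta$, $T'=T^\gamma$ and $t=t_\beta$, and let $\theta t=0$. After discarding finitely many $\alpha$, we may assume that $\bar p$ divides no non-zero element of $\bar T$. The ideal
\[J=\bar p\,\bar T'\cap\bar T[t]\]
is $\theta$-stable, and it contains a non-zero $G\in A^\beta_{\pi_\alpha}[\ell_{\pi_\alpha}]$. Let $F_0$ be the monic generator of $J\,Q(\bar T)[t]$. Then $\theta F_0$ is a multiple of $F_0$ of smaller degree, so it is zero. By Lemma~\ref{generic}(c), there is a primitive polynomial $F\in T_1[t]$ such that $\bar F$ is a $Q(\bar T)$-multiple of $F_0$. By Lemma~\ref{generic}(a), $\bar F$ is primitive, so it divides $G$ in $\bar T[t]$. Hence the leading coefficient of $F$ is algebraic at $\alpha$ for $\cA^\beta$.

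We also have $e\bar F\in J$ for some non-zero $e\in\bar T$. Since $\bar p\nmid e$, the elements $\bar p$ and $\bar F$ have a common prime factor in $\bar T'$. Lemma~\ref{generic}(a), applied over $k_1(t)$, shows that $p\mid F$.

The prime ideal $pT'\cap T[t]$ is therefore non-zero. By flatness it has height one, so it has a generator $F_*$, which does not depend on $\alpha$. Since $F_*$ divides each of the polynomials $F$ above, its leading coefficient is algebraic for $\cA^\beta$. By \eqref{contract}, this coefficient lies in $\fP^\beta$. This contradicts the minimality of $\gamma$.
\end{proof}

From now on we drop the superscript $\lambda$, write $T=k[[x,y,z]]$, and set
\[R=\{g\in T:\text{the image of $g$ in $T/sT$ lies in $A_s$ for all }s\in\Sigma\}.\]
This ring contains $k_0[x,y,z]$. An element of $R$ that is a unit of $T$ is a unit of $R$. A non-zero element of $R$ is divisible by only finitely many $\pi_\alpha$, so it is algebraic. Thus Proposition~\ref{noalg} gives $\fP\cap R=0$.

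We use the following standard properties of derived limits over $\Sigma$; see \cite{J,Mi}. Constant systems have $\Lim^i=0$ for $i\ge1$, and pro-zero systems have $\Lim^i=0$ for all $i$. Every system has $\Lim^i=0$ for $i\ge3$, because $|\Sigma|=\aleph_1$. For a domain $D\supseteq\Sigma$, one has $\Lim^isD\cong\Ext^i_D(\Sigma^{-1}D,D)$.

\begin{lem}\label{complete}
We have $R/sR=A_s$ for $s\in\Sigma$. Moreover $\Lim R/sR=R$, and $\Lim^iR/sR=0$ for $i\ge1$, and $\RHom_R(\Sigma^{-1}R,R)\simeq0$.
\end{lem}

\begin{proof}
Fact~\ref{facts}(a) and Krull's intersection theorem give $\RHom_T(\Sigma^{-1}T,T)\simeq0$. So $\Lim T/sT=T$ and $\Lim^1T/sT=0$. It follows that $\Lim A_s=R$, and that $\Lim^1A_s$ is the cokernel of
\[T\to\Lim\bigl((T/sT)/A_s\bigr).\]
If a family $(c_s)$ represents an element of the target, then $(t-c_s)$ is a datum, and a solution is a preimage. Hence $\Lim^1A_s=0$.

For fixed $s$, faithful flatness gives exact sequences $0\to A_{s'}\xrightarrow{s}A_{ss'}\to A_s\to0$. Their limit over $s'$ shows that $R/sR=A_s$. Now consider the sequences $0\to sR\to R\to A_s\to0$. They show that $\Lim^isR=0$ for $i\le2$, hence for all $i$. The remaining assertions follow.
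\end{proof}

\begin{lem}\label{rescale}
Let $\mathbf v\in T^n$ be divisible by no $\pi_\alpha$. Suppose that for each $s$ there is a unit $u_s$ of $T/sT$ with $u_s\mathbf v\in A_s^n$. Then there is a unit $v$ of $T$ with $T\mathbf v\cap R^n=Rv\mathbf v$.
\end{lem}

\begin{proof}
The image of $\mathbf v$ has zero annihilator in $T/sT$. So if $c\in T/sT$ and $cu_s\mathbf v\in A_s^n$, then $c\in A_s$ by faithful flatness. In particular $u_{s'}/u_s\in A_s^\times$ when $s\mid s'$, so $(t/u_s)$ is a datum. A solution $v$ is a unit with $v\mathbf v\in R^n$. The same observation, with $v$ in place of $u_s$, gives the equality.
\end{proof}

\begin{prop}\label{noeth}
The ring $R$ is a regular local ring with completion $T$.
\end{prop}

\begin{proof}
Claim 1: if $g,h\in R$ form a $T$-regular sequence, then $R/(g,h)$ is noetherian, and it is $s_0$-adically complete for some $s_0\in\Sigma$.

Let $\cK$ be the Koszul complex on $g,h$ over $R$, and set $E=T/(g,h)T$. By faithful flatness, $\HH_i(\cK/s\cK)$ embeds in $\Tor^T_i(E,T/sT)$. This vanishes for $i\geq2$. For $i=1$ it is $(0:_Es)$, and the transition map from $ss'$ to $s$ is multiplication by $s'$. One element of $\Sigma$ kills all the $\Sigma$-torsion of $E$, so this system is pro-zero. With Lemma~\ref{complete} we obtain
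\[\cK\simeq\mathbf R\!\Lim\cK/s\cK\simeq\mathbf R\!\Lim R/(g,h,s),\]
so $R/(g,h)=\Lim R/(g,h,s)$.

Only finitely many $\pi_\alpha$ lie in a minimal prime of $(g,h)T$. Choose $s_0\in\Sigma$ divisible by all of them. For each $s$, some power of $s_0$ lies in $(g,h,s)T$, and hence in $(g,h,s)R$ by the faithful flatness of $A_s\to T/sT$. So $R/(g,h)$ is $s_0$-adically complete. Its quotient by $s_0$ is noetherian, so it is noetherian.

Claim 2: non-zero elements $g,h\in R$ can be written as $g=cg'$ and $h=ch'$, with $c,g',h'\in R$ and with $g',h'$ coprime in $T$.

Start with such a factorization in $T$. Choose $s_1\in\Sigma$ killing the $\Sigma$-torsion of $T/(g,h)T$, and fix $s\in\Sigma$. Suppose that $v_1g+v_2h=ss_1w$ in $T$. Then $s_1w\in(g,h)T$, so $(v_1,v_2)$ is congruent modulo $s$ to a syzygy of $(g,h)$ over $T$. Thus the syzygies of $(g,h)$ over $T/ss_1T$ have image $(T/sT)(h',-g')$ in $(T/sT)^2$. By flatness, these syzygies are generated by vectors with entries in $A_{ss_1}$. One of those vectors maps to a generator of the image, that is, to a unit multiple of $(h',-g')$. The claim now follows from Lemma~\ref{rescale} with $\mathbf v=(g',h')$.

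Let $\q\neq0$ be a prime of $R$. If $\q T$ has height at least two, then prime avoidance gives a $T$-regular sequence $g,h\in\q$. So $\q$ is finitely generated by Claim~1. Otherwise choose $g\in\q$ of least order. For $0\neq h\in\q$, the element $c$ in Claim~2 is a non-unit, so $g'\notin\q$ and $c\in\q$. By the minimality of the order, $g'$ is a unit. Hence $h\in gR$, and $\q=gR$.

By Cohen's theorem $R$ is noetherian. Lemma~\ref{complete}, applied with $s=\pi_0^n$, gives $R/(x,y,z)^n=T/(x,y,z)^nT$ for all $n$. So $R$ is local with completion $T$, and therefore regular.
\end{proof}

\begin{prop}\label{extcomp}
Let $N$ be a finite $T$-module such that $N/sN$ has finite length for all $s\in\Sigma$. For every finite $R$-module $M$ and every $i$, there is a $T$-linear isomorphism $\Ext^i_R(N,M)\cong\Ext^i_T(N,\wh M)$.
\end{prop}

\begin{proof}
The functor $\RHom_R(\Sigma^{-1}R,-)$ kills $R$ and $T$. Since $M$ has a finite free resolution, it also kills $M$, $\wh M$ and $\wh M/M$. By adjunction, $\RHom_R(\Sigma^{-1}N,\wh M/M)\simeq0$. The kernel and cokernel of $N\to\Sigma^{-1}N$ are supported at the maximal ideal. So $\RHom_R(N,\wh M/M)\simeq0$ by Fact~\ref{facts}(c). Now apply Fact~\ref{facts}(d).
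\end{proof}

\begin{prop}\label{excellent}
The ring $R$ is excellent.
\end{prop}

\begin{proof}
We use Rotthaus's theorem \cite{Ro}: a noetherian local ring that is complete with respect to an ideal $I$, and is quasi-excellent modulo $I$, is quasi-excellent.

Since $R$ is a regular local ring containing $\bbq$, it suffices to show that the formal fiber at each prime $\q$ is regular. For $\q=0$ the fiber is a localization of $T$. If $\q$ has height at least two, then $R/\q$ is quasi-excellent by Rotthaus's theorem and Claim~1 above. If $\q$ meets $\Sigma$, then $R/\q$ is a quotient of some $A_s$. So assume that $\q=gR\neq0$ is disjoint from $\Sigma$. We show that the fiber is reduced and zero-dimensional.

Write $\sqrt{gT}=g_0T$. No $\pi_\alpha$ divides $g_0$. For $s\in\Sigma$, the $s$-adic completion $R^*$ of $R$ is a quasi-excellent regular local ring with completion $T$. So the principal ideal $\sqrt{gR^*}$ extends to $g_0T$, and a unit multiple of $g_0$ has its image in $A_s$. By Lemma~\ref{rescale} we may assume that $g_0\in R$ and $g\in g_0R$. As $g$ is prime in $R$, we get $gT=g_0T$. So the fiber is reduced.

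Suppose that a height two prime $\fQ=(g_1,\dots,g_n)$ of $T$ lies over $\q$. The ideals $(g,\pi_\alpha)T$ have at most $\aleph_1$ minimal primes in total, and none of these contains $\fQ$. By the Vandermonde determinant, each of them contains $\sum_ic^ig_i$ for only finitely many $c\in k$. Since $|k|\ge\aleph_2$, some $h\in\fQ$ avoids all of them. Then
\[N=T/(g,h)T\cong(T/hT)\otimes_RR/\q\]
satisfies the hypothesis of Proposition~\ref{extcomp}, and $\fd_RT/hT\le1$. Theorem~\ref{general}(a), applied to $R\to T$ with $M=R$, shows that $N$ is finite over $R$. So the one-dimensional ring $T/\fQ$ is a finite extension of the two-dimensional ring $R/\q$, which is impossible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{counter}]
The ring $R$ is excellent and regular of dimension three, by Propositions~\ref{noeth} and~\ref{excellent}. Set $S=T/\fP\cong k[[x]]$. The map $R\to S$ is injective because $\fP\cap R=0$. Comparing dimensions gives (d).

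We have $S/\m S=k$. The Koszul complex on $y-h_1,z-h_2$ over $T$ is a flat resolution of $S$ over $R$, and it shows that $\Tor_2^R(S,k)\neq0$. This gives (a).

Since $\fP$ is disjoint from $\Sigma$, Proposition~\ref{extcomp} gives $\Ext^i_R(S,M)\cong\Ext^i_T(S,\wh M)$. This proves (b) and (c).

For $f\ge2$, map $R'=R[[w_1,\dots,w_{f-2}]]$ to $S$ by $w_j\mapsto0$. Then $\fd_{R'}S=f$ and $\Ext^i_{R'}(S,R')\cong\Ext^{i-f+2}_R(S,R)$. So condition (ii) of Theorem~\ref{main} holds for $N=S$ and $M=R'$, while condition (i) fails.
\end{proof}

\begin{rmk}
In terms of $d$ alone, the implication (iv)$\Rightarrow$(i) of Theorem~\ref{general} holds for $d\le1$ and fails for each $d\ge3$. The results above do not settle it in general for $d=2$.
\end{rmk}

\begin{thebibliography}{99}

\bibitem{AJL} L. Alonso Tarr\'{\i}o, A. Jerem\'{\i}as L\'opez, and J. Lipman, \emph{Local homology and cohomology on schemes}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{30} (1997), 1--39.

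\bibitem{AS} B. J. Anderson and S. Sather-Wagstaff, \emph{NAK for Ext and ascent of module structures}, arXiv:1201.3039.

\bibitem{BF} R.-O. Buchweitz and H. Flenner, \emph{Power series rings and projectivity}, Manuscripta Math. \textbf{119} (2006), 107--114.

\bibitem{CS} L. W. Christensen and S. Sather-Wagstaff, \emph{Transfer of Gorenstein dimensions along ring homomorphisms}, J. Pure Appl. Algebra \textbf{214} (2010), 982--989.

\bibitem{DM} D. Delfino and T. Marley, \emph{Cofinite modules and local cohomology}, J. Pure Appl. Algebra \textbf{121} (1997), 45--52.

\bibitem{ES} P. C. Eklof and S. Shelah, \emph{Whitehead modules over large principal ideal domains}, Forum Math. \textbf{14} (2002), 477--482.

\bibitem{Fa} G. Faltings, \emph{A contribution to the theory of formal meromorphic functions}, Nagoya Math. J. \textbf{77} (1980), 99--106.

\bibitem{FS} A. J. Frankild and S. Sather-Wagstaff, \emph{Detecting completeness from Ext-vanishing}, Proc. Amer. Math. Soc. \textbf{136} (2008), 2303--2312.

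\bibitem{FSW} A. J. Frankild, S. Sather-Wagstaff, and R. Wiegand, \emph{Ascent of module structures, vanishing of Ext, and extended modules}, Michigan Math. J. \textbf{57} (2008), 321--337.

\bibitem{GM} J. P. C. Greenlees and J. P. May, \emph{Derived functors of $I$-adic completion and local homology}, J. Algebra \textbf{149} (1992), 438--453.

\bibitem{J} C. U. Jensen, \emph{Les foncteurs d\'eriv\'es de $\varprojlim$ et leurs applications en th\'eorie des modules}, Lecture Notes in Math., vol. 254, Springer, 1972.

\bibitem{Mat} H. Matsumura, \emph{Commutative ring theory}, Cambridge University Press, 1986.

\bibitem{Mi} B. Mitchell, \emph{The cohomological dimension of a directed set}, Canad. J. Math. \textbf{25} (1973), 233--238.

\bibitem{RG} M. Raynaud and L. Gruson, \emph{Crit\`eres de platitude et de projectivit\'e}, Invent. Math. \textbf{13} (1971), 1--89.

\bibitem{Ro} C. Rotthaus, \emph{Komplettierung semilokaler quasiausgezeichneter Ringe}, Nagoya Math. J. \textbf{76} (1979), 173--180.

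\bibitem{SW} S. Sather-Wagstaff, \emph{Ascent properties for derived functors}, arXiv:1302.4151.

\bibitem{Se} A. Seidenberg, \emph{Differential ideals in rings of finitely generated type}, Amer. J. Math. \textbf{89} (1967), 22--42.

\end{thebibliography}

\end{document}
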